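\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title{Localization in Equivariant Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\KGL}{KGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\sO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
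\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
  We show that the localization sequence of Borel-equivariant algebraic
  cobordism need not be exact. It fails for the multiplicative group
  acting on a smooth threefold over $\IQ((q))$ and, after an extension of
  the base field, for every linear algebraic group that is not unipotent.
  It follows that this theory differs from the $\MGL$-cohomology of the
  quotient stack. This answers two questions recorded by Khan and Ravi.
  The examples come from zero-cycles on the square of the Tate curve.
\end{abstract}

\maketitle

\section{Introduction}

Totaro \cite{totaro} and Edidin and Graham \cite{eg} brought the Borel
construction into intersection theory. For a linear algebraic group $G$,
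they approximate the space $EG$ by open subsets $U_m$ of larger and larger
representations, on which $G$ acts freely. The equivariant Chow groups of
a $G$-scheme $X$ are then the Chow groups of the quotients
$X \times^G U_m$. In a fixed degree a single approximation suffices, so
the formal properties of Chow groups pass directly to the equivariant
theory.

For the algebraic cobordism $\Omega_*$ of Levine and Morel \cite{lm}, the
groups attached to these approximations do not stabilize. The equivariant
theory $\Omega^G_*$, developed in characteristic zero by Deshpande
\cite{deshpande}, Krishna \cite{krishna}, and Heller and
Malag\'on-L\'opez \cite{hml}, is therefore defined as an inverse limit.
Most properties of $\Omega_*$ survive this limit, but the status of the
localization sequence has been unclear. For a closed invariant subscheme
$i \colon Z \to X$ with open complement $u \colon W \to X$, this is the
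complex
\begin{equation}
  \label{eq:loc}
  \Omega^G_*(Z) \overset{i_*}{\longrightarrow} \Omega^G_*(X)
  \overset{u^*}{\longrightarrow} \Omega^G_*(W) \longrightarrow 0.
\end{equation}
Krishna proved that $u^*$ is surjective and expressed doubts about
exactness in the middle \cite[Proposition 5.3 and the preceding
discussion]{krishna}. Exactness is asserted in \cite[Theorem 20]{hml}, but
the argument has a gap, which is discussed in \cite[\S 12]{kr1}. Khan and
Ravi \cite{kr2} proved exactness for the theory with rational
coefficients. They also proved it for the $\MGL$-homology of the stack
$[X/G]$, which surjects onto $\Omega^G_*(X)$. In the introduction to
\cite{kr2} they record two questions as open: whether \eqref{eq:loc} is
exact, and whether this surjection is bijective.

We answer both questions in the negative. The simplest example to state is
the following.

\medskip
\noindent {\bf Theorem \ref{thm:Gm}}\quad
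{\sl Let $E$ be the Tate curve over $\IQ((q))$ and let $p$ be a prime. Let
  $G=\Gm$ act on $X = E \times E \times \IA^1$ with weight $p$ on the last
  factor, and let $Z = E \times E \times \{0\}$. Then in every degree the
  homology of \eqref{eq:loc} at $\Omega^G_*(X)$ is uncountable.}
\medskip

A second example, Theorem \ref{thm:mu}, shows that \eqref{eq:loc} can fail
even for the trivial action of $\mu_p$. It allows us to determine the
groups for which the localization sequence is always exact.

\medskip
\noindent {\bf Theorem \ref{thm:classification}}\quad
{\sl Let $G$ be a linear algebraic group over a field $k_0$ of
  characteristic zero. The sequence \eqref{eq:loc} is exact for all pairs
  $Z \subset X$ over all extension fields of $k_0$ if and only if $G$ is
  unipotent. If $G$ is not unipotent, there is a counterexample with $X$
  and $Z$ smooth.}
\medskip

The answer to the second question is a consequence of the first.

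\medskip
\noindent {\bf Theorem \ref{thm:phantom}}\quad
{\sl Let $E$ be the Tate curve over $\IQ((q))$, and let $\mu_p$ act
  trivially on $S = E \times E$. For every $n \in \IZ$, the surjection
  \[
    \MGL^{2n,n}(S \times B\mu_p) \longrightarrow \Omega^n_{\mu_p}(S)
  \]
  has uncountable kernel.}
\medskip

All our examples are defined over fields of Laurent series. We do not
decide whether \eqref{eq:loc} is exact under the additional assumption
that the base field is algebraically closed or finitely generated.

The algebra behind the examples is classical: completion is not right
exact on modules that are not finitely generated, see for instance
\cite[Chapter 10, Exercise 1]{am}. Consider the endomorphism of
$\bigoplus_{j \geq 1} \IZ e_j$ that sends $e_j$ to $p^j e_j$. After
$p$-adic completion, the element $\sum_j p^j e_j$ lies in the closure of
the image but not in the image. The problem is to find this behavior in
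the cycles of a single variety of finite type. We find it in the
intersection of divisors with a fixed algebraically trivial divisor on
$E \times E$. The zero-cycles we use are the symbols studied by Somekawa
\cite{somekawa} and by Raskind and Spiess \cite{rs}. We detect them by
sending a point of $E \times E$ to the Steinberg symbol of the leading
coefficients of its Tate parameters. The analogy between zero-cycles on
$E \times E$ and $K_2$ is well known, and is examined by Esnault and
Levine in \cite{el}.

The paper is organized as follows. In Section \ref{sect:cobordism} we
recall equivariant cobordism and reduce the construction of examples to a
question of divisibility in $K$-theory. In Section \ref{sect:cycles} we
construct two infinite families of zero-cycles, together with
homomorphisms that separate them. Section \ref{sect:localization} contains
the counterexamples and the classification of groups. In Section
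\ref{sect:stacks} we compare equivariant cobordism with the cobordism of
the quotient stack.

\subsection*{Notation}
Base fields have characteristic zero and schemes are quasi-projective. As
in \cite{hml}, a $G$-scheme is assumed to carry a $G$-linearized ample
line bundle. Throughout, $p$ is a prime and the index $j$ runs over the
positive integers.

We write $\IL = \Omega^*(k)$ for the Lazard ring and
$[p](t) = pt + \cdots \in \IL[[t]]$ for the $p$-series of the universal
formal group law.

For a field $F$, the group $K_2(F)$ is Milnor's group, and $N_{F'/F}$ is
the norm for a finite extension. The tame symbol $\partial_w$ of a
discrete valuation $w$ is normalized so that
$\partial_w\{a,b\} = \bar a^{\,w(b)}$ if $w(a)=0$.

\section{Equivariant algebraic cobordism}
\label{sect:cobordism}

This section collects the facts on equivariant cobordism that we need. We
first treat arbitrary groups, and then describe the approximations for
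$\Gm$ and $\mu_p$.

\subsection{The Borel construction}

Fix a good system of representations $(V_m,U_m)_{m \geq 1}$ for $G$ in the
sense of \cite[\S 3.1]{hml}. In particular, $U_m$ is an invariant open
subset of the representation $V_m$, the group acts freely on $U_m$ with
quasi-projective quotient, and the codimension of $V_m \setminus U_m$
tends to infinity.

\begin{defn}
  The \emph{equivariant algebraic cobordism} of a $G$-scheme $X$ is
  \[
    \Omega^G_n(X) = \varprojlim_m
    \Omega_{n + \dim U_m - \dim G}(X \times^G U_m).
  \]
  For smooth $X$ we also write
  \[
    \Omega_G^n(X) = \varprojlim_m \Omega^n(X \times^G U_m), \qquad
    \widehat K_G(X) = \varprojlim_m K_0(X \times^G U_m).
  \]
\end{defn}

The theory $\Omega^G_*$, with its push-forwards and pull-backs, does not
depend on the good system, and it agrees with Krishna's theory
\cite[\S\S 3--4]{hml}.

\begin{lem}
  \label{lem:induction}
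  Let $\Gamma \subset G$ be a finite subgroup and let $Y$ be a smooth
  scheme with trivial action. There are isomorphisms
  $\Omega^n_G(G/\Gamma \times Y) \cong \Omega^n_\Gamma(Y)$ compatible with
  push-forward along closed embeddings and with restriction to open
  subsets of $Y$.
\end{lem}
\begin{proof}
  A good system for $G$ is also one for $\Gamma$, and
  $(G/\Gamma \times Y) \times^G U_m = Y \times U_m/\Gamma$.
\end{proof}

\begin{lem}
  \label{lem:unipotent}
  If $G$ is unipotent, then \eqref{eq:loc} is exact.
\end{lem}
\begin{proof}
  In characteristic zero, $G$ has a filtration by normal subgroups with
  successive quotients $\Ga$. Hence $X \times U_m \to X \times^G U_m$ is a
  composition of $\Ga$-torsors, and pull-back along it is an isomorphism
  on $\Omega_*$ by the extended homotopy property. Pull-back along
  $X \times U_m \to X$ is surjective by homotopy invariance and
  localization. It is injective because $U_m$ has a rational point. These
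  isomorphisms commute with the transition maps, with $i_*$ and with
  $u^*$. They identify \eqref{eq:loc}, up to a shift of degree, with the
  localization sequence of $\Omega_*$, which is exact by
  \cite[Theorem 3.2.7]{lm}.
\end{proof}

The universal property of $\Omega^*$ gives a morphism of oriented theories
$\Omega^* \to K_0[\beta,\beta^{-1}]$ on smooth schemes \cite[\S 1.2]{lm}.
Setting $\beta=1$, we obtain ring homomorphisms
\[
  \theta \colon \Omega^*(Y) \longrightarrow K_0(Y)
\]
that commute with pull-backs and projective push-forwards. They satisfy
$\theta(c_1(M)) = 1-[M^\vee]$ for a line bundle $M$, and
$\theta([\IP^1])=1$. We use the same letter for the induced maps
$\Omega^n_G(Y) \to \widehat K_G(Y)$.

In both of our examples $Z$ is the zero section of a line bundle.

\begin{lem}
  \label{lem:criterion}
  Let $Z$ be a smooth $G$-scheme, let $X$ be the total space of an
  equivariant line bundle $M$ on $Z$, and let $i \colon Z \to X$ be the
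  zero section. Let $y=(y_m) \in \Omega^n_G(Z)$, and write $y_X$ for its
  pull-back to $X$.
  \begin{enumerate}[(a)]
    \item If every $y_m$ is a multiple of $c_1(M)$ in
      $\Omega^*(Z \times^G U_m)$, then $u^*y_X=0$.
    \item If $y_X$ lies in the image of $i_*$, then $\theta(y)$ is a
      multiple of $1-[M^\vee]$ in $\widehat K_G(Z)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The pull-back of $M$ to the complement of the zero section is
  equivariantly trivial, which gives (a). If $y_X=i_*x$, then
  $y=i^*i_*x=c_1(M)\,x$. Applying $\theta$ gives (b).
\end{proof}

\subsection{The groups $\Gm$ and $\mu_p$}

For these groups we take $U_m=\IA^m \setminus \{0\}$ with the scalar
action. The standard character defines the line bundle $H=\sO(1)$ on
$U_m/\Gm=\IP^{m-1}$. The quotient $B_m=U_m/\mu_p$ is the complement of the
zero section in $H^{\otimes p}$. We put
\[
  t=c_1(H), \qquad \tau=\theta(t)=1-[H^\vee],
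\]
both on $\IP^{m-1}$ and on $B_m$. Then $c_1(H^{\otimes p})=[p](t)$, and
$\theta$ maps this class to $1-(1-\tau)^p$.

Let $Y$ be smooth with trivial action. By the projective bundle formula,
$\Omega^n_{\Gm}(Y)$ consists of the power series in $\Omega^*(Y)[[t]]$
that are homogeneous of degree $n$, and
\begin{equation}
  \label{eq:KGm}
  \widehat K_{\Gm}(Y)=K_0(Y)[[\tau]].
\end{equation}
Localization and homotopy invariance for $K_0$ give
\begin{equation}
  \label{eq:Kmu}
  K_0(Y \times B_m)=K_0(Y) \otimes
  \IZ[\tau]/\bigl(\tau^m,\,1-(1-\tau)^p\bigr).
\end{equation}

Define $g \in t\,\IL[[t]]$ by
\begin{equation}
  \label{eq:g}
  [p](t)=t\,(p-g).
\end{equation}
The series $g$ is homogeneous of degree zero. On $B_m$ we have $[p](t)=0$
and $t^m=0$. Hence
\begin{equation}
  \label{eq:nilpotent}
  p^j t = g^j t = 0 \quad \text{in } \Omega^*(B_m)
  \text{ for } j \geq m.
\end{equation}

To treat all degrees at once, we put for $n \in \IZ$
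\begin{equation}
  \label{eq:gamma}
  \gamma_n=
  \begin{cases}
    t^{n-2} & n \geq 3,\\
    [\IP^1]^{3-n}\, t & n<3.
  \end{cases}
\end{equation}
This class has degree $n-2$ and is divisible by $t$. It satisfies
$\theta(\gamma_n)=\tau^a$ with $a=\max(n-2,1)$.

\subsection{Zero-cycles on a surface}

Let $S$ be a smooth connected surface. Since
$\Omega_* \otimes_{\IL} \IZ=\CH_*$ \cite[Theorem 4.5.1]{lm} and
$\Omega_*$ vanishes in negative dimensions, the ring homomorphism
$\Omega^*(S) \to \CH^*(S)$ is bijective in degree two. We use it to
identify $\Omega^2(S)$ with $\CH_0(S)$.

To return from $K$-theory to zero-cycles, we use the second Newton class
\[
  \nu=c_1^2-2c_2 \colon K_0(S) \longrightarrow \CH_0(S).
\]
It is additive by the Whitney formula.

\begin{lem}
  \label{lem:nu}
  \begin{enumerate}[(a)]
    \item For $z \in \CH_0(S)$ we have $\nu(\theta(z))=2z$.
    \item Let $L$ be a line bundle whose class $c \in \CH^1(S)$ satisfies
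      $c^2=0$. Then for all $\alpha \in K_0(S)$ we have
      \[
        \nu\bigl((1-[L^\vee])\,\alpha\bigr)=2\,c \cdot c_1(\alpha).
      \]
  \end{enumerate}
\end{lem}
\begin{proof}
  For a closed point $x$ we have $\theta([x])=[\sO_x]$. This class has
  $c_1=0$ and $c_2=-[x]$ by \cite[Example 15.3.1]{fulton}, which proves
  (a). For (b) we may assume that $\alpha$ is a vector bundle, with Chern
  roots $a_l$. The left hand side is then
  \[
    \sum_l \bigl(a_l^2-(a_l-c)^2\bigr)
    =2\,c \cdot c_1(\alpha)-\rk(\alpha)\,c^2 . \qedhere
  \]
\end{proof}

\section{Zero-cycles on the square of the Tate curve}
\label{sect:cycles}

Let $F$ be a field of characteristic zero, let $k=F((q))$, and let $E$ be
the Tate curve over $k$ with parameter $q$. Tate's uniformization
\cite{tate} is a Galois-equivariant isomorphism of groups
\[
  \bar k^\times/q^{\IZ} \cong E(\bar k).
\]
We write $O$ for the origin of $E$ and put $S=E \times E$. In this section
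we attach an element of $K_2(F)$ to every zero-cycle on $S$. We then
compute its tame symbols for two choices of $F$.

\subsection{The symbol of a zero-cycle}

Let $k_\infty=\bigcup_{d} F((q^{1/d}))$ be the field of Puiseux series. By
Puiseux's theorem, $\bar k=\bar F \otimes_F k_\infty$. Thus
$\Gal(\bar k/k_\infty)=\Gal(\bar F/F)$, and the finite extensions of
$k_\infty$ are the fields $F' \otimes_F k_\infty$ with $F'$ finite over
$F$.

Taking the leading coefficient of a series is a homomorphism
$\bar k^\times \to \bar F^\times$ that sends $q$ to $1$. It therefore
induces a homomorphism
\[
  \lc \colon E(\bar k) \longrightarrow \bar F^\times,
\]
which is equivariant for $\Gal(\bar k/k_\infty)$. In particular, $\lc$
maps $E(F' \otimes_F k_\infty)$ to $F'^\times$.

\begin{defn}
  Let $x=(x_1,x_2)$ be a closed point of $S_{k_\infty}$ with residue field
  $F' \otimes_F k_\infty$. We put
  \begin{equation}
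    \label{eq:sigma}
    \sigma(x)=N_{F'/F}\{\lc(x_1),\lc(x_2)\} \in K_2(F),
  \end{equation}
  and we extend $\sigma$ linearly to zero-cycles. The \emph{symbol}
  $\sigma(z)$ of a zero-cycle $z$ on $S$ is the symbol of its base change
  to $k_\infty$.
\end{defn}

Formula \eqref{eq:sigma} remains true for the push-forward to
$S_{k_\infty}$ of any point with values in $F' \otimes_F k_\infty$, even
if its residue field is smaller. Indeed, enlarging the field multiplies
both sides by the degree of the extension.

\begin{prop}
  \label{prop:symbol}
  If $z$ is rationally equivalent to zero, then $\sigma(z) \in dK_2(F)$
  for every $d \geq 1$. Consequently, if $\chi$ is a homomorphism from
  $K_2(F)$ to $\IZ$ or to a finite abelian group, then $\chi \circ \sigma$
  factors through $\CH_0(S)$.
\end{prop}
\begin{proof}
  Over $k_\infty$, the map $\lc$ restricts to a morphism of finite \'etale
  group schemes $E[d] \to \mu_d$. Multiplication by $d$ makes $E$ an
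  $E[d]$-torsor over itself. Pushing out this torsor gives a class
  \[
    \xi \in H^1_{\text{\'et}}(E_{k_\infty},\mu_d).
  \]
  Let $x \in E(F' \otimes_F k_\infty)$, and choose $x' \in E(\bar k)$ with
  $dx'=x$. Then $x^*\xi$ is represented by the cocycle
  \[
    \rho \longmapsto \lc(\rho x'-x')=\rho(\lc(x'))/\lc(x').
  \]
  Since $\lc(x')^d=\lc(x)$, this is the Kummer class of $\lc(x)$ in
  $H^1(F' \otimes_F k_\infty,\mu_d)=H^1(F',\mu_d)$.

  Put $\eta=\pr_1^*\xi \cup \pr_2^*\xi \in
  H^2_{\text{\'et}}(S_{k_\infty},\mu_d^{\otimes 2})$. The Galois symbol
  $h_d \colon K_2(F) \to H^2(F,\mu_d^{\otimes 2})$ takes norms to
  corestrictions \cite[Chapter 7]{gs}. If the base change of $z$ is
  $\sum n_x [x]$, we therefore have
  \[
    h_d(\sigma(z))=\sum_x n_x \cores_{k_\infty(x)/k_\infty}(x^*\eta)
  \]
  in $H^2(F,\mu_d^{\otimes 2})=H^2(k_\infty,\mu_d^{\otimes 2})$. By the
  projection formula, the right hand side is obtained by multiplying
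  $\eta$ with the \'etale cycle class of $z$ and pushing forward along the
  structure morphism of the smooth projective surface $S_{k_\infty}$. It
  vanishes if $z$ is rationally equivalent to zero. By the
  Merkurjev--Suslin theorem \cite{ms}, the kernel of $h_d$ is $dK_2(F)$.
\end{proof}

Let $F'/F$ be a finite extension and put $k'=F'((q))=F' \otimes_F k$. A
constant $b \in F'^\times$ defines a point $P_b \in E(k')$ with
$\lc(P_b)=b$. For $b,b' \in F'^\times$ we define
\[
  \langle b,b' \rangle_{F'}=
  \Tr_{k'/k}\bigl(([P_b]-[O]) \times ([P_{b'}]-[O])\bigr),
\]
where $\Tr_{k'/k}$ is the push-forward along $S_{k'} \to S$. The map
$b \mapsto [P_b]-[O]$ is a homomorphism from $F'^\times$ to
$\CH_0(E_{k'})$. Hence the class of $\langle b,b' \rangle_{F'}$ in
$\CH_0(S)$ is bimultiplicative in $b$ and $b'$.

\begin{lem}
  \label{lem:values}
  \begin{enumerate}[(a)]
    \item We have $\sigma(\langle b,b' \rangle_{F'})=N_{F'/F}\{b,b'\}$.
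    \item Let $b \in F^\times$. If $z$ is supported on
      $\{P_b\} \times E$, then $\sigma(z)=\{b,f\}$ for some
      $f \in F^\times$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Since $k' \otimes_k k_\infty=F' \otimes_F k_\infty$, we can apply
  \eqref{eq:sigma} to the four points occurring in
  $\langle b,b' \rangle_{F'}$. Three of them have a coordinate equal to
  $O$ and contribute zero. This proves (a). Part (b) follows from the
  projection formula $N_{F'/F}\{b,f'\}=\{b,N_{F'/F}f'\}$.
\end{proof}

We will use the compatibility of tame symbols with norms
\cite[Chapter 7]{gs}. For a discrete valuation $w$ of $F$ with residue
field $\kappa(w)$, it states that
\begin{equation}
  \label{eq:tame}
  \partial_w \circ N_{F'/F}
  =\prod_{w' \mid w} N_{\kappa(w')/\kappa(w)} \circ \partial_{w'}.
\end{equation}

\subsection{Intersection with a divisor}
\label{sec:divisor}

Let $F_0$ be a field of characteristic zero with a discrete valuation $v$,
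and choose $r \in F_0$ with $v(r)=1$. We take $F=F_0(s)$, the field of
rational functions in one variable. On $S$ we consider the line bundle
\begin{equation}
  \label{eq:L}
  L=\pr_1^*\sO_E([P_s]-[O]).
\end{equation}
Its class $c \in \CH^1(S)$ satisfies $c^2=0$, because it is pulled back
from a curve.

\begin{prop}
  \label{prop:divisor}
  There are classes $z_j \in \CH_0(S)$ and homomorphisms
  $\varphi_j \colon \CH_0(S) \to \IZ$ with the following properties.
  \begin{enumerate}[(a)]
    \item For each $z \in \CH_0(S)$, we have $\varphi_j(z)=0$ for all but
      finitely many $j$.
    \item We have $\varphi_j(z_j)=1$, and $\varphi_l(z_j)=0$ for
      $l \neq j$.
    \item The class $p^j z_j$ lies in $c \cdot \CH^1(S)$.
    \item The homomorphism $\varphi_j$ maps $c \cdot \CH^1(S)$ into
      $p^j\IZ$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $w_j$ be the valuation of $F$ at the point $s=r^{p^j}$ of the affine
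  line over $F_0$. These valuations are distinct, and each has residue
  field $F_0$. By Proposition \ref{prop:symbol},
  \[
    \varphi_j=v \circ \partial_{w_j} \circ \sigma
  \]
  is well defined on $\CH_0(S)$. An element of $K_2(F)$ has trivial tame
  symbol at all but finitely many points of the line, which gives (a).

  Let $F_j=F_0(s_j)$ with $s_j^{p^j}=s$, and put
  \[
    z_j=\langle s_j,\,s_j-r \rangle_{F_j}.
  \]
  The element $s_j$ is a unit at every valuation of $F_j$ lying over one
  of the $w_l$. So is $s_j-r$, with the single exception of the valuation
  at $s_j=r$. This valuation lies over $w_j$ and has residue field $F_0$,
  and the tame symbol of $\{s_j,s_j-r\}$ there is $r$. Now (b) follows
  from Lemma \ref{lem:values}(a) and \eqref{eq:tame}.

  By bimultiplicativity, $p^j z_j=\langle s,\,s_j-r \rangle_{F_j}$. The
  point $P_s$ is defined over $k$, so the projection formula gives
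  \[
    p^j z_j=c \cdot \pr_2^*\Tr_{F_j((q))/k}\bigl([P_{s_j-r}]-[O]\bigr).
  \]
  This proves (c).

  Finally, a class in $c \cdot \CH^1(S)$ is represented by a cycle
  supported on the union of $\{P_s\} \times E$ and $\{O\} \times E$. Since
  $O=P_1$, Lemma \ref{lem:values}(b) shows that its symbol is $\{s,f\}$
  for some $f \in F^\times$. We have
  $v(\partial_{w_j}\{s,f\})=p^j w_j(f)$, which proves (d).
\end{proof}

\subsection{Torsion cycles over $\IQ((q))$}

For $F=\IQ$, roots of unity give torsion classes on $S$ of arbitrarily
large order.

\begin{prop}
  \label{prop:torsion}
  Let $F=\IQ$. There are classes $z_j \in \CH_0(S)$ and homomorphisms
  $\varphi_j \colon \CH_0(S) \to \IZ/p^j$ with the following properties.
  \begin{enumerate}[(a)]
    \item For each $z \in \CH_0(S)$, we have $\varphi_j(z)=0$ for all but
      finitely many $j$.
    \item We have $\varphi_j(z_j)=1$, and $\varphi_l(z_j)=0$ for
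      $l \neq j$.
    \item We have $p^j z_j=0$.
  \end{enumerate}
  In particular, $\bigoplus_j \IZ/p^j$ is a direct summand of $\CH_0(S)$.
\end{prop}
\begin{proof}
  Let $\zeta_j$ be a primitive $p^j$-th root of unity and let
  $F_j=\IQ(\zeta_j)$. We choose primes $\ell_j$ and elements
  $b_j \in F_j^\times$ by induction on $j$. By Dirichlet's theorem, there
  is a prime
  \[
    \ell_j \equiv 1+p^j \pmod{p^{j+1}}
  \]
  such that $b_1,\dots,b_{j-1}$ are units at all primes above $\ell_j$.
  The prime $\ell_j$ splits completely in $F_j$. Fix a prime
  $\mathfrak{l}_j$ of $F_j$ above it. By weak approximation, there is an
  element $b_j$ that has valuation one at $\mathfrak{l}_j$ and is a unit
  at all other primes above $\ell_1,\dots,\ell_j$.

  Put $z_j=\langle \zeta_j,b_j \rangle_{F_j}$. Then (c) holds by
  bimultiplicativity. By Lemma \ref{lem:values}(a) and \eqref{eq:tame},
  the tame symbol of $\sigma(z_j)$ at $\ell_l$ is trivial for $l \neq j$.
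  At $\ell_j$ it is the residue class of $\zeta_j$ modulo
  $\mathfrak{l}_j$. This class has order $p^j$, so it generates the
  $p$-primary part of $\IF_{\ell_j}^\times$. Hence there is a homomorphism
  $\IF_{\ell_j}^\times \to \IZ/p^j$ that sends it to $1$. Let $\varphi_j$
  be the composition of $\partial_{\ell_j} \circ \sigma$ with this
  homomorphism. It is well defined on $\CH_0(S)$ by Proposition
  \ref{prop:symbol}, and it satisfies (b). Property (a) holds because the
  $\ell_j$ are distinct and an element of $K_2(\IQ)$ has only finitely
  many non-trivial tame symbols.
\end{proof}

\section{The localization sequence}
\label{sect:localization}

We now form infinite sums of the cycles $z_j$. Each finite approximation
to the Borel construction sees only finitely many terms, and each term
comes from $Z$. The homomorphisms $\varphi_j$ will show that the whole sum
does not come from $Z$.

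The sums depend additively on a sequence of integers
$\varepsilon=(\varepsilon_j)$. In both examples we prove the following
statement:
\begin{equation}
  \label{eq:star}
  \begin{gathered}
    \text{if the sum lies in the image of $i_*$,}\\
    \text{then $p$ divides $\varepsilon_j$ for all but finitely many $j$.}
  \end{gathered}
\end{equation}
Two sequences with entries in $\{0,1\}$ then define the same homology
class only if they agree for all large $j$. Thus \eqref{eq:star} implies
that the homology is uncountable.

\subsection{Trivial actions of $\mu_p$}

\begin{thm}
  \label{thm:mu}
  Let $F_0$ be a field of characteristic zero with a discrete valuation,
  and let $E$ be the Tate curve over $k=F_0(s)((q))$. Let $X$ be the total
  space of the line bundle $L$ on $S=E \times E$ defined in \eqref{eq:L},
  and let $Z$ be its zero section. Let $G=\mu_p$ act trivially on $X$.
  Then in every degree the homology of \eqref{eq:loc} at $\Omega^G_*(X)$
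  is uncountable.
\end{thm}
\begin{proof}
  Fix $n \in \IZ$. Let $\gamma_n$ and $a$ be as in \eqref{eq:gamma}, and
  let $z_j$ and $\varphi_j$ be as in Proposition \ref{prop:divisor}. For a
  sequence of integers $\varepsilon$ put
  \[
    y=\sum_{j \geq 1} \varepsilon_j\, p^j \gamma_n z_j .
  \]
  By \eqref{eq:nilpotent}, only finitely many terms are non-zero on
  $S \times B_m$. Hence $y$ is an element of $\Omega^n_G(S)$. By
  Proposition \ref{prop:divisor}(c) and the identification
  $\Omega^2(S)=\CH_0(S)$, every $p^j z_j$ is a multiple of $c_1(L)$ in
  $\Omega^*(S)$. Lemma \ref{lem:criterion}(a) gives $u^*y_X=0$.

  It remains to prove \eqref{eq:star}. Suppose that $y_X$ lies in the
  image of $i_*$. By Lemma \ref{lem:criterion}(b), there is a class
  $x \in \widehat K_G(S)$ with
  \begin{equation}
    \label{eq:multiple}
    \theta(y)=(1-[L^\vee])\,x .
  \end{equation}

  Let $\zeta$ be a primitive $p$-th root of unity. The ring
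  $R=\IZ_p[\zeta]$ is a complete discrete valuation ring with uniformizer
  $\pi=1-\zeta$. Let $\psi \colon K_0(S) \to \IZ$ be an additive map. By
  \eqref{eq:Kmu}, the rule
  $\alpha \otimes f(\tau) \mapsto \psi(\alpha)f(\pi)$ defines maps
  $K_0(S \times B_m) \to R/\pi^m$. We denote their limit by
  \[
    \widehat\psi \colon \widehat K_G(S) \longrightarrow R.
  \]
  We apply this construction to the additive maps
  \[
    \chi_j(\alpha)=\varphi_j(\nu(\alpha)), \qquad
    \psi_j(\alpha)=p^{-j}\varphi_j(c \cdot c_1(\alpha)).
  \]
  The second takes integer values by Proposition \ref{prop:divisor}(d).

  Lemma \ref{lem:nu}(a) and Proposition \ref{prop:divisor}(b) give
  \[
    \widehat\chi_j(\theta(y))=2\varepsilon_j\, p^j \pi^a .
  \]
  On the other hand, Lemma \ref{lem:nu}(b) shows that
  $\chi_j((1-[L^\vee])\alpha)=2p^j\psi_j(\alpha)$ for all
  $\alpha \in K_0(S)$. Hence
  \[
    \widehat\chi_j\bigl((1-[L^\vee])\,x\bigr)=2p^j\,\widehat\psi_j(x).
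  \]
  Since $R$ is torsion-free, \eqref{eq:multiple} implies that
  \[
    \widehat\psi_j(x)=\varepsilon_j \pi^a \quad \text{for all } j.
  \]

  The component of $x$ on $S \times B_{a+1}$ involves only finitely many
  elements of $K_0(S)$. By Proposition \ref{prop:divisor}(a), the map
  $\psi_j$ vanishes on all of them when $j$ is large. For such $j$ we have
  $\widehat\psi_j(x) \in \pi^{a+1}R$. Therefore $\pi$ divides
  $\varepsilon_j$ in $R$, and $p$ divides $\varepsilon_j$ in $\IZ$.
\end{proof}

\subsection{The multiplicative group}

For $\Gm$, torsion cycles suffice, and we can work over a smaller field.

\begin{thm}
  \label{thm:Gm}
  Let $E$ be the Tate curve over $\IQ((q))$ and let $p$ be a prime. Let
  $G=\Gm$ act on $X = E \times E \times \IA^1$ with weight $p$ on the last
  factor, and let $Z = E \times E \times \{0\}$. Then in every degree the
  homology of \eqref{eq:loc} at $\Omega^G_*(X)$ is uncountable.
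\end{thm}
\begin{proof}
  The scheme $X \times^G U_m$ is the total space of $H^{\otimes p}$ over
  $S \times \IP^{m-1}$, and the first Chern class of this line bundle is
  $[p](t)$. Fix $n \in \IZ$. Let $g$, $\gamma_n$ and $a$ be as in
  \eqref{eq:g} and \eqref{eq:gamma}, and let $z_j$ and $\varphi_j$ be as
  in Proposition \ref{prop:torsion}. Since $t$ divides $g$, the sum
  \[
    y=\sum_{j \geq 1} \varepsilon_j\, g^j \gamma_n z_j
  \]
  converges in $\Omega^n_G(S)$. Put
  \[
    e_j=p^{j-1}+p^{j-2}g+\dots+g^{j-1},
    \qquad \text{so that} \qquad (p-g)\,e_j=p^j-g^j .
  \]
  As $p^jz_j=0$, we have $t\,g^j z_j=-[p](t)\,e_j z_j$. Since $t$ divides
  $\gamma_n$, every term of $y$ is a multiple of $[p](t)$. Lemma
  \ref{lem:criterion}(a) gives $u^*y_X=0$.

  Suppose that $y_X$ lies in the image of $i_*$. Write $\bar g$ and
  $\bar e_j$ for the images of $g$ and $e_j$ in $\IZ[[\tau]]$ under
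  $\theta$. By Lemma \ref{lem:criterion}(b) and \eqref{eq:KGm}, there is a
  series $x \in K_0(S)[[\tau]]$ with $\theta(y)=\tau(p-\bar g)\,x$. Apply
  $\varphi_j \circ \nu$ to every coefficient, and let
  $x_j \in (\IZ/p^j)[[\tau]]$ be the image of $x$. Lemma \ref{lem:nu}(a)
  and Proposition \ref{prop:torsion}(b) give
  \[
    \tau(p-\bar g)\,x_j=2\varepsilon_j\,\tau^a \bar g^j
    =-2\varepsilon_j\,\tau^a(p-\bar g)\,\bar e_j .
  \]
  The polynomial $\tau(p-\bar g)=1-(1-\tau)^p$ is non-zero modulo $p$. It
  is therefore not a zero divisor in $(\IZ/p^j)[[\tau]]$, as one sees by
  filtering this ring by powers of $p$. Hence
  \begin{equation}
    \label{eq:xj}
    x_j=-2\varepsilon_j\,\tau^{a-1}\bar e_j .
  \end{equation}

  If $p$ is odd, the coefficient of $\tau^{a-1}$ in \eqref{eq:xj} is
  $-2\varepsilon_j p^{j-1}$. If $p=2$, then $\bar g=\tau$, and for
  $j \geq 2$ the coefficient of $\tau^a$ is $-\varepsilon_j 2^{j-1}$. In
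  either case this coefficient vanishes in $\IZ/p^j$ only if $p$ divides
  $\varepsilon_j$. But it is the value of $\varphi_j$ on a zero-cycle that
  does not depend on $j$, so it vanishes for large $j$ by Proposition
  \ref{prop:torsion}(a). This proves \eqref{eq:star}.
\end{proof}

In this example $W=S \times \Gm/\mu_p$, so that
$W \times^G U_m=S \times B_m$. The theorem can thus be read as the failure
of the expected presentation of the cobordism of $S \times B\mu_p$.

\begin{cor}
  Let $S$ be the square of the Tate curve over $\IQ((q))$. The natural map
  \[
    \Omega^*(S)[[t]]/([p](t)) \longrightarrow \Omega^*_{\mu_p}(S),
  \]
  whose source is formed from homogeneous power series, is not injective
  in any degree.
\end{cor}

\subsection{Arbitrary groups}

\begin{thm}
  \label{thm:classification}
  Let $G$ be a linear algebraic group over a field $k_0$ of characteristic
  zero. The sequence \eqref{eq:loc} is exact for all pairs $Z \subset X$
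  over all extension fields of $k_0$ if and only if $G$ is unipotent. If
  $G$ is not unipotent, there is a counterexample with $X$ and $Z$ smooth.
\end{thm}
\begin{proof}
  The unipotent case is Lemma \ref{lem:unipotent}. Suppose that $G$ is not
  unipotent. By the Jordan decomposition, $G(\bar k_0)$ contains a
  non-trivial semisimple element. The closure of the subgroup it generates
  is a non-trivial diagonalizable group, and so contains $\mu_p$ for some
  prime $p$. Hence there is a finite extension $k_1$ of $k_0$ such that
  $G_{k_1}$ contains $\mu_p$.

  Apply Theorem \ref{thm:mu} with $F_0=k_1(r)$ and the $r$-adic valuation.
  We obtain a smooth pair $Z \subset X$ over $k=k_1(r,s)((q))$ whose
  localization sequence for the trivial action of $\mu_p$ is not exact. By
  Lemma \ref{lem:induction}, this is also the localization sequence of the
  pair of smooth $G$-schemes
  \[
    G/\mu_p \times Z \;\subset\; G/\mu_p \times X . \qedhere
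  \]
\end{proof}

\begin{rem}
  For $k_0=\IC$, the proof gives a counterexample for every non-unipotent
  group over the single field $\IC(r,s)((q))$.
\end{rem}

\section{Cobordism of quotient stacks}
\label{sect:stacks}

We finish with the comparison between equivariant cobordism and $\MGL$.
For a smooth $G$-scheme $Y$, let $Y_G$ be the colimit of the motivic
spaces $Y \times^G U_m$. By \cite{kr2}, the $\MGL$-cohomology of $Y_G$ is
the lisse-extended $\MGL$-cohomology of the stack $[Y/G]$. For a trivial
action we write $Y_G=Y \times BG$.

Levine proved that $\Omega^*$ and $\MGL^{2*,*}$ are isomorphic as oriented
cohomology theories on smooth schemes \cite{levine}. The Milnor sequence
therefore takes the form
\begin{equation}
  \label{eq:milnor}
  0 \longrightarrow {\varprojlim_m}^1 \MGL^{2n-1,n}(Y \times^G U_m)
  \longrightarrow \MGL^{2n,n}(Y_G) \longrightarrow \Omega^n_G(Y)
  \longrightarrow 0 .
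\end{equation}

\begin{lem}
  \label{lem:phantom}
  Let $Z \subset X$ be a pair of smooth $G$-schemes with open complement
  $W$. If the homology of \eqref{eq:loc} at $\Omega^n_G(X)$ is
  uncountable, then so is the kernel of
  $\MGL^{2n,n}(W_G) \to \Omega^n_G(W)$.
\end{lem}
\begin{proof}
  For each homology class choose a representative $y \in \Omega^n_G(X)$
  and, using \eqref{eq:milnor}, a lift $\tilde y \in \MGL^{2n,n}(X_G)$.
  Since $u^*y=0$, the class $u^*\tilde y$ lies in the kernel in question.
  We claim that it determines the homology class.

  Suppose that $u^*\tilde y=u^*\tilde y'$. Then $\tilde y-\tilde y'$ comes
  from $\MGL^{2n,n}(X_G/W_G)$. Hence $y-y'$ comes from
  \[
    \varprojlim_m
    \MGL^{2n,n}\bigl((X \times^G U_m)/(W \times^G U_m)\bigr).
  \]
  Purity and the Thom isomorphism identify the $m$-th term with a
  cobordism group of $Z \times^G U_m$, and they identify its map to
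  $\Omega^n(X \times^G U_m)$ with $i_*$. These identifications are
  compatible with the transition maps, because $X \times^G U_m$ meets
  $Z \times^G U_{m+1}$ transversally. Thus $y-y'$ lies in the image of
  $i_*$.
\end{proof}

\begin{thm}
  \label{thm:phantom}
  Let $E$ be the Tate curve over $\IQ((q))$, and let $\mu_p$ act trivially
  on $S = E \times E$. For every $n \in \IZ$, the surjection
  \[
    \MGL^{2n,n}(S \times B\mu_p) \longrightarrow \Omega^n_{\mu_p}(S)
  \]
  has uncountable kernel.
\end{thm}
\begin{proof}
  Apply Lemma \ref{lem:phantom} to the pair of Theorem \ref{thm:Gm}, for
  which $W \times^{\Gm} U_m=S \times B_m$.
\end{proof}

\begin{rem}
  The proofs of Theorems \ref{thm:mu} and \ref{thm:Gm} derive
  \eqref{eq:star} from the divisibility of $\theta(y)$ alone. Hence the
  localization sequence of $\widehat K_G$ fails in the same examples. The
  proof of Lemma \ref{lem:phantom} applies equally to the spectrum $\KGL$.
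  For $S$ as in Theorem \ref{thm:phantom}, it follows that
  \[
    \KGL^{0,0}(S \times B\mu_p) \longrightarrow
    \varprojlim_m K_0(S \times B_m)
  \]
  is not injective. Thus the $\varprojlim^1$ obstruction for Borel-type
  equivariant $G$-theory mentioned in the introduction to \cite{kr2} can
  be non-zero, already in degree zero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{am}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative
algebra}, Addison-Wesley, 1969.

\bibitem{deshpande}
D.~Deshpande, \emph{Algebraic cobordism of classifying spaces},
arXiv:0907.4437.

\bibitem{eg}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent.
Math. \textbf{131} (1998), 595--634.

\bibitem{el}
H.~Esnault and M.~Levine, \emph{The Steinberg curve}, Amer. J. Math.
\textbf{122} (2000).

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

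\bibitem{gs}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge Studies in Advanced Mathematics, vol. 101,
Cambridge University Press, 2006.

\bibitem{hml}
J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic
cobordism}, J. Reine Angew. Math. \textbf{684} (2013), 87--112.

\bibitem{kr1}
A.~A. Khan and C.~Ravi, \emph{Generalized cohomology theories for
algebraic stacks}, arXiv:2106.15001.

\bibitem{kr2}
A.~A. Khan and C.~Ravi, \emph{Equivariant generalized cohomology via
stacks}, arXiv:2209.07801, version of September 2025.

\bibitem{krishna}
A.~Krishna, \emph{Equivariant cobordism of schemes}, Doc. Math.
\textbf{17} (2012), 95--134.

\bibitem{levine}
M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra
\textbf{322} (2009), 3291--3317.

\bibitem{lm}
M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in
Mathematics, Springer, 2007.

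\bibitem{ms}
A.~S. Merkurjev and A.~A. Suslin, \emph{$K$-cohomology of Severi--Brauer
varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{46} (1982), 1011--1046.

\bibitem{rs}
W.~Raskind and M.~Spiess, \emph{Milnor $K$-groups and zero-cycles on
products of curves over $p$-adic fields}, Compositio Math. \textbf{121}
(2000), 1--33.

\bibitem{somekawa}
M.~Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian
varieties}, $K$-Theory \textbf{4} (1990), 105--119.

\bibitem{tate}
J.~Tate, \emph{A review of non-Archimedean elliptic functions}, Elliptic
curves, modular forms, \& Fermat's last theorem (Hong Kong, 1993),
International Press, 1995, pp.~162--184.

\bibitem{totaro}
B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic
$K$-theory (Seattle, WA, 1997), Proc. Sympos. Pure Math., vol.~67, Amer.
Math. Soc., 1999, pp.~249--281.

\end{thebibliography}

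\end{document}
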